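# The highest option price under non-ideal market conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy tails and colored noise move option prices away from the Black–Scholes value. We determine how far upward they can move them at a given volatility, over all infinitely divisible returns. For total volatilities up to 0.416 we obtain the exact maximum of the call price at every strike. It is reached by a stock with jumps of a single size. At the money and for small volatility, it exceeds the Black–Scholes price by 7.5%. The proof rests on a sharp bound for the mean deviation of an infinitely divisible law about its median.

## 1 Introduction

Since Black and Scholes [1] and Merton [2], the reference price of an option has been the one obtained when the stock follows a geometric Brownian motion (GBM). In that ideal market one number, the volatility, fixes the price of every European call. Real returns have heavy tails and, over short times, some memory. Perelló and Masoliver [3] examined both departures, using the shot-noise model of Ref. [4] and a model driven by Ornstein–Uhlenbeck (O-U) noise. They summarized their findings as

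$$S\ge C_{Tail}\ge C_{BS}\ge C_{OU}\ge C_d,\tag{1}$$

where $S$ is the stock price and $C_d$ is the deterministic call price. The second inequality rests on numerical integration for one calibration, and the only ceiling offered for $C_{Tail}$ is $S$. Our objective is to replace this ceiling by the exact one, for a class of markets containing both models.

Some measure of volatility has to be fixed, since otherwise jump models produce every price between $C_d$ and $S$ [5]. When the variance of the terminal price is known, the classical answer is the bound of Scarf [6] and Lo [7]. It was refined in Ref. [8] for a known probability of exercise (see also [9]). These bounds are attained by two-point laws and ignore the fact that returns accumulate from independent shocks.

The closest earlier work is that of Li and Prokhorov [10]. They treat an additive price, a sum of $N$ independent and identically distributed changes, and identify two-point summands as extremal. For large $N$ their binomial sums become Poisson laws. We neither use nor claim that additive bound. It does not cover compounded returns, and it would give only the constant $2/e$ in our Eq. (8), where the sharp constant is $\ln2$.

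We measure volatility by the price of a contract paying a power $p$ of the stock. For $p=1/2$ we obtain the highest call price at every strike. For the log contract we obtain it at strikes at or above the forward. For $p=2$, which is Lo's constraint, we obtain it at strikes at or below the forward. To our knowledge these results are new. The idea of varying the Lévy measure to find an extremal law is taken from Pinelis [11].

Section 2 sets up the martingale price. Section 3 proves the inequality for the mean deviation, and Sect. 4 turns it into the highest call price. Section 5 returns to heavy-tailed and correlated stocks, and Sect. 6 concludes. The longer calculations are in three appendices.

## 2 The martingale option price and the volatility

Consider a call with strike $K$ and time to maturity $T$, and let $r$ be the interest rate. Let $Z$ be the discounted risk-neutral return, so that $Ee^Z=1$. In the notation of Ref. [3], $Z=X-\ln\varphi_X(-i)$, where $\varphi_X$ is the characteristic function of the zero-mean return. Put $k=Ke^{-rT}/S$ and $dP^*=e^Z\,dP$. Then

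$$C/S=E(e^Z-k)^+=P^*(A)-kP(A),\qquad A=\{Z>\ln k\}.\tag{2}$$

Any other event $A$ gives a value no larger than this.

Our only assumption is that $Z$ is infinitely divisible. This covers Lévy processes, the self-similar model of Ref. [4], and linear filters of such noises. By the Lévy–Khintchine formula [12], there are a Gaussian variance $\sigma_0^2$ and a Lévy measure $\nu$ such that

$$\ln Ee^{i\omega Z}=-\tfrac12\sigma_0^2(\omega^2+i\omega)+\int\left[e^{i\omega x}-1-i\omega(e^x-1)\right]\nu(dx).\tag{3}$$

The variance of $Z$ is of no use as a constraint. Indeed, let $Z=xN+\text{const}$, with $N$ Poisson of mean $v/x^2$. The variance is $v$, but under $P^*$ the mean of $N$ is $ve^x/x^2$. Taking $A=\{N\ge1\}$ and $x\to\infty$ gives $C\to S$.

We use instead the total volatility $\Sigma_p$ implied by the power contract:

$$\Sigma_p^2=\frac{2\ln Ee^{pZ}}{p(p-1)}=\sigma_0^2+\int f_p(e^x)\,\nu(dx),\tag{4}$$

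$$f_p(t)=\frac{2[t^p-1-p(t-1)]}{p(p-1)},\tag{5}$$

with limits taken at $p=0,1$. For the GBM all the $\Sigma_p$ equal $\sigma\sqrt T$. In general $\Sigma_0^2=-2EZ$ is the log contract and $\Sigma_2^2=\ln(1+\operatorname{Var}e^Z)$. Each $\Sigma_p$ can be read from a strip of options [13].

We shall need two reductions. The first is put–call duality,

$$C/S=1-k+k\,E^*(e^{-Z}-1/k)^+ .\tag{6}$$

Under $P^*$ the return $-Z$ is again infinitely divisible, and its $\Sigma_p$ is the $\Sigma_{1-p}$ of $Z$.

The second is that, for $p\le1/2$, it suffices to prove price bounds for models with finitely many jump sizes,

$$Z=\sum_j\left[N_j\ln t_j-\nu_j(t_j-1)\right],\qquad \Sigma_p^2=\sum_j\nu_jf_p(t_j).\tag{7}$$

Here the $N_j$ are independent Poisson variables, with means $\nu_j$ under $P$ and $\nu_jt_j$ under $P^*$. To see this, approximate the finite measure $\sigma_0^2\delta_0+f_p(e^x)\nu(dx)$ weakly by finitely supported measures of the same mass with no atom at zero. The integrand of Eq. (3) divided by $f_p(e^x)$ is bounded and continuous, so the returns converge in law. Put prices then converge, and call prices follow by parity.

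## 3 Mean deviation of infinitely divisible laws

Write $\lambda=\ln2$ and $M(X)=\min_cE|X-c|$. We will show that every infinitely divisible $X$ satisfies

$$M(X)^2\le\lambda\operatorname{Var}X.\tag{8}$$

The Poisson law of mean $\lambda$ gives equality, because zero is one of its medians.

A centered infinitely divisible law of finite variance is specified by a finite measure $\Gamma$ through

$$\ln Ee^{i\omega X}=\int\frac{e^{i\omega b}-1-i\omega b}{b^2}\,\Gamma(db).$$

The mass of $\Gamma$ is the variance, and an atom at zero is the Gaussian part [12].

We maximize $M(X)-\frac12\operatorname{Var}X$ over all $\Gamma$. Since $M^2\le\operatorname{Var}X$, a maximizing sequence has bounded mass and hence a vaguely convergent subsequence. The integrand above is continuous and vanishes at infinity, so the laws converge. Bounded variances make $M$ converge too, while the mass can only drop in the limit. A maximizer therefore exists.

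Call its variance $w$. Optimizing over the scale of $X$ shows that the maximizer has $M=w$, and that every other law has $M^2\le w\operatorname{Var}X$. It remains to prove $w\le\lambda$.

Appendix A derives the conditions that the maximizer obeys. Its measure $\Gamma$ is carried by $[-1,1]$, and there is a median $c$ such that $Y=X-c$ has $P(Y>0)=P(Y<0)=1/2$. Moreover, with $m=EY$,

$$2E\left[(Y-m)g(Y)-\int\frac{g(Y+b)-g(Y)}{b}\,\Gamma(db);\ Y>0\right]\ge\int g(b/2)\,\Gamma(db)\tag{9}$$

for every polynomial or exponential $g$ that is convex on $[-1,1]$. At $b=0$ the quotient means $g'(Y)$. The same inequality holds for $-Y$, with mean and jumps reflected.

Suppose that $w>\lambda$. Multiply $Y$ by $\varepsilon=\sqrt{\lambda/w}<1$, keeping the names $Y$ and $m$. The new measure $\Gamma$ is $\lambda\rho$, with $\rho$ a probability on $[-1,1]$. Write $\mu[\,\cdot\,]=2\varepsilon E[\,\cdot\,]$, so that each half-line has $\mu$-mass $\varepsilon$. Equation (9) becomes

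$$\mu\left[(Y-m)g(Y)-\lambda\int\frac{g(Y+b)-g(Y)}{b}\,\rho(db);\ Y>0\right]\ge\lambda\int g(b/2)\,\rho(db).\tag{10}$$

Reflecting $Y$ if necessary, we assume $\int b\,\rho(db)\ge0$. Define

$$d=1-b\in[0,2],\qquad\beta=\int d\,\rho(db)\in[0,1],\qquad\xi=\lambda-\tfrac12-m.$$

The parameter $\beta$ measures the distance from a single jump size.

We look first at the negative half-line. Appendix B applies Eq. (10) to $-Y$ with cubic $g$ and obtains

$$\xi\le0.18\,\beta.\tag{11}$$

We now turn to the positive half-line. Let $L(\theta)=\mu[e^{-\theta Y};Y>0]$ and $\Phi(\theta)=Ee^{-\theta Y}$. The choice $g(y)=e^{-\theta y}$ in Eq. (10) gives

$$L'\le\frac{\Phi'}{\Phi}L-\lambda\int e^{-\theta b/2}\rho(db),\qquad\frac{\Phi'}{\Phi}=-m+\lambda\int\frac{1-e^{-\theta b}}{b}\,\rho(db).\tag{12}$$

Using Eq. (11), Appendix C constructs a function $\tilde L$ with $\tilde L(0)=1$ and $\tilde L(\infty)=0$ such that, for $\theta\ge0$,

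$$\tilde L'\ge\frac{\Phi'}{\Phi}\tilde L-\lambda\int e^{-\theta b/2}\rho(db).\tag{13}$$

Hence $(L-\tilde L)/\Phi$ is nonincreasing. It tends to zero at infinity, because $\Phi\ge P(Y<0)=1/2$. Therefore $L(0)\ge1$. But $L(0)=\varepsilon<1$, and this contradiction proves Eq. (8).

We next extend Eq. (8) from the median to any probability level. Let $X$ be centered and infinitely divisible with variance $\sigma^2$, and let $A$ be an event with $q=1-P(A)\in[1/2,1)$. Take an independent Poisson variable $N$ of mean $n=\ln2q$, and set

$$X'=X+h(N-n),\qquad A'=A\cup\{N\ge1\}.$$

Then $P(A')=1/2$, so $E[X';A']\le M(X')/2$. Computing on the complement of $A'$ gives $2E[X';A']=E[X;A]/q+hn$. By Eq. (8),

$$E[X;A]/q\le\sqrt{\lambda(\sigma^2+h^2n)}-hn .$$

For $h=\sigma/\sqrt{\lambda-n}$ the right-hand side equals $\sigma\sqrt{\ln(1/q)}$. The case $P(A)>1/2$ follows on replacing $(X,A)$ by $(-X,A^c)$. Thus, for every event,

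$$\bigl|E[X;A]\bigr|\le\sigma\,q\sqrt{\ln(1/q)},\qquad q=\max[P(A),1-P(A)].\tag{14}$$

This is sharp at every level: take $X$ a centered Poisson variable of mean $\ln(1/q)$ and $A$ the event that a jump occurs. Without infinite divisibility the best bound is $\sigma\sqrt{q(1-q)}$ [8].

## 4 The highest price of the call

Let $\ell=\sqrt{\ln2}$ and define the distribution function

$$\Pi(u)=\begin{cases}1-e^{-u^2},&0\le u\le\ell,\\ e^{-(2\ell-u)^2},&\ell\le u\le2\ell,\\1,&u\ge2\ell.\end{cases}\tag{15}$$

On $(0,2\ell)$ it satisfies $\Pi'=2q\sqrt{\ln(1/q)}$ with $q=\max(\Pi,1-\Pi)$.

Let $P$ and $\hat P$ be two laws of independent Poisson counts, with positive means $\nu_j$ and $\hat\nu_j$, and put $H^2=\sum_j(\sqrt{\hat\nu_j}-\sqrt{\nu_j})^2$. Join them by means $\nu_j(s)$, $0\le s\le1$, whose square roots are linear in $s$. This is the Fisher–Rao geodesic [14]. Along it,

$$\frac{d}{ds}P_s(A)=E_s[W;A],\qquad W=\sum_j\frac{\dot\nu_j}{\nu_j}(N_j-\nu_j).$$

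The variable $W$ is centered and infinitely divisible, with variance $4H^2$. Equation (14) thus gives $|d\,\Pi^{-1}(P_s(A))/ds|\le H$, so that

$$P(A)=\Pi(u)\quad\Longrightarrow\quad\hat P(A)\le\Pi(u+H).\tag{16}$$

For $\hat P=P^*$ in the model (7) we have $H=\Sigma_{1/2}/2$. We conclude that, for every strike and every volatility,

$$C\le S\max_{u\ge0}\left[\Pi(u+\Sigma_{1/2}/2)-k\,\Pi(u)\right].\tag{17}$$

The Black–Scholes price has this same form, with a Gaussian distribution function in place of $\Pi$ [15]. Since $\max\Pi'=\sqrt{2/e}$, at the money ($k=1$) we get

$$C\le S\,\Sigma_{1/2}/\sqrt{2e}.\tag{18}$$

For a single Poisson variable, Eq. (18) is a total variation bound of Adell and Jodrá [16].

For moderate $H$ only the first branch of $\Pi$ matters. Precisely, if $k\ge1$ and $H\le H_0\equiv\ell(1-1/\sqrt2)$, then

$$\max_u\left[\Pi(u+H)-k\Pi(u)\right]\ \text{ is attained at some }u\le\ell-H.\tag{19}$$

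Since $\Pi$ is increasing, it is enough to check $k=1$. By symmetry we may then take $u\le\bar u\equiv\ell-H/2$. At $u=\bar u-y$, with $0\le y\le H/2$, the derivative is $j(\bar u+y)-j(\bar u-y)$, where $j(u)=2ue^{-u^2}$. Now

$$\ln\frac{j(\bar u+y)}{j(\bar u-y)}=2\operatorname{artanh}(y/\bar u)-4\bar uy$$

is convex in $y$ and vanishes at $y=0$. It is nonpositive at $y=H/2$, because $j$ is unimodal and $j(\ell/\sqrt2)=j(\ell)$. The derivative is therefore nonpositive on $[\ell-H,\bar u]$, which proves (19).

We now treat general powers. Fix $-1\le p\le1/2$ and $0<\Sigma^2\le\frac14\ln2$, write $f=f_p$, and define

$$V_p(k,\Sigma)=\sup\left\{1-e^{-a^*}-k(1-e^{-a})\ :\ 0<a<a^*,\ \ a\,f(a^*/a)=\Sigma^2\right\}.\tag{20}$$

Each admissible pair $(a,a^*)$ describes a model with one jump size, $\ln(a^*/a)$, whose jump count has mean $a$. This model has $\Sigma_p=\Sigma$. By Eq. (2) with $A=\{N\ge1\}$, its $C/S$ is at least the expression in braces. We must show that no model (7) with $\Sigma_p=\Sigma$ exceeds $V_p$ when $k\ge1$.

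We have $f_p''=2t^{p-2}$ and $f_p(1)=f_p'(1)=0$. The monotone form of l'Hôpital's rule then shows that $f/f_{1/2}$ is nonincreasing and $f/f_{-1}$ is nondecreasing on $(0,\infty)$. Here $f_{1/2}=4(\sqrt t-1)^2$ and $f_{-1}=(t-1)^2/t$. With $\tau(t)=t-f(t)/f'(t)$, it follows that for $t>1$

$$f(t)\ge\frac{(t-1)^2}{t},\qquad\frac{2t}{t+1}\le\tau(t)\le\sqrt t.\tag{21}$$

Take an admissible pair and put $t=a^*/a$ and $\tau=\tau(t)$. In the spirit of Huber [17], we clip the likelihood ratios. Let $\hat P$ have means $\hat\nu_j=\nu_j\min(t_j,\tau^2)$, let $H$ be its distance from $P$ as above, and put $\delta=\sum_j(\nu_jt_j-\hat\nu_j)$. The law $P^*$ is obtained from $\hat P$ by adding independent jumps, and with probability $e^{-\delta}$ none is added. Hence

$$1-P^*(A)\ge e^{-\delta}\left[1-\hat P(A)\right].\tag{22}$$

Next, $\delta+\frac{\tau}{\tau-1}H^2=\sum_j\nu_j\chi(t_j)$, where

$$\chi(y)=\frac{\tau}{\tau-1}(\sqrt y-1)^2\quad(y\le\tau^2),\qquad\chi(y)=y-\tau\quad(y\ge\tau^2).$$

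For $y\ge\tau^2$, the tangent to the convex function $f$ at $t$ gives $\chi(y)\le f(y)/f'(t)$. The same bound holds for $y<\tau^2$, since $\chi/f$ is nondecreasing there. Also $\Sigma^2/f'(t)=a^*-\tau a$. Using $(u+H)^2\le\tau u^2+\frac{\tau}{\tau-1}H^2$, we obtain for all $u\geq0$

$$\delta+(u+H)^2\le a^*+\tau(u^2-a).\tag{23}$$

The monotonicity of $f/f_{1/2}$, together with Eq. (21), also gives

$$H^2\le\Sigma^2\,\frac{(\tau-1)^2}{f(\tau^2)}\le\Sigma^2\,\frac{\tau^2}{(\tau+1)^2}.\tag{24}$$

We deal first with $k=1$, choosing the pair so that $a^*-a=\ln\tau$. Such a pair exists with $\tau\le\sqrt2$. Indeed, $a^*-a=\Sigma^2(t-1)/f(t)$ diverges as $t\to1$. At the first $t$ with $\tau(t)=\sqrt2$, Eq. (21) gives $t\ge2$ and so $a^*-a\le2\Sigma^2\le\ln\sqrt2$. Call this pair $(a_1,a_1^*)$. It satisfies

$$a_1^*=\frac{t\ln\tau}{t-1}\le\frac{\tau^2\ln\tau}{\tau^2-1}\le\ln2,$$

and Eq. (24) gives $H\le H_0$.

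Apply Eq. (22), then Eq. (16), then (19) with $e^\delta$ in place of $k$, and finally Eq. (23). For some $u\ge0$ this yields

$$P^*(A)-P(A)\le e^{-u^2}-e^{-\delta-(u+H)^2}\le e^{-u^2}-e^{-a_1^*-\tau(u^2-a_1)}.$$

Since $\tau>1$ and $\tau e^{-a_1^*}=e^{-a_1}$, the last expression is largest at $u^2=a_1$. Thus every event obeys

$$P^*(A)-P(A)\le e^{-a_1}-e^{-a_1^*}.\tag{25}$$

Now let $k\ge1$ and $A=\{Z>\ln k\}$. We may assume $P(A)>0$, and we distinguish two cases.

If $P(A)\ge1-e^{-a_1}$, Eq. (25) gives at once

$$P^*(A)-kP(A)\le1-e^{-a_1^*}-k(1-e^{-a_1})\le V_p.$$

If $P(A)<1-e^{-a_1}$, Eq. (25) gives $P^*(A)\le1-e^{-a_1^*}\le1/2$. We then use the admissible pair with $1-e^{-a}=P(A)$. Adding upward jumps preserves $A$, so $\hat P(A)\le P^*(A)\le1/2$. Equation (16) therefore reads $\hat P(A)\le1-e^{-(\sqrt a+H)^2}$. Equations (22) and (23), with $u^2=a$, give $P^*(A)\le1-e^{-a^*}$. Again $C/S\le V_p$.

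Together with the duality (6), this proves our main result.

**Theorem.** *Let $-1\le p\le1/2$ and $0<\Sigma\le\frac12\sqrt{\ln2}=0.416\ldots$ Taking suprema over infinitely divisible returns with $Ee^Z=1$,*

$$\sup_{\Sigma_p=\Sigma}C=S\,V_p(k,\Sigma)\qquad(k\ge1),\tag{26}$$

$$\sup_{\Sigma_{1-p}=\Sigma}C=S\left[1-k+k\,V_p(1/k,\Sigma)\right]\qquad(k\le1).\tag{27}$$

*The suprema are unchanged if only models with one jump size are allowed, upward in Eq. (26) and downward in Eq. (27).*

For $p=1/2$ the two formulas cover all strikes, with

$$V_{1/2}(k,\Sigma)=\max_{u>0}\left[1-e^{-(u+\Sigma/2)^2}-k\left(1-e^{-u^2}\right)\right].\tag{28}$$

The maximum is at the unique root of $(1+\Sigma/2u)\,e^{-u\Sigma-\Sigma^2/4}=k$. By Eqs. (17) and (19), this case remains valid up to $\Sigma=2H_0=0.487\ldots$

## 5 Option pricing on heavy-tailed and correlated stocks

The characteristic function of the model of Ref. [4] has Lévy–Khintchine form. Whenever its call price is defined, the results above apply with

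$$\Sigma_{1/2}^2=4\ln\varphi_X(-i)-8\ln\varphi_X(-i/2).$$

Two values of $\varphi_X$ thus bound $C_{Tail}$ at all strikes, with no Fourier inversion.

At the money, the Black–Scholes price is $S\Sigma/\sqrt{2\pi}$ to leading order in $\Sigma$. By Eqs. (18) and (28), at equal $\Sigma_{1/2}=\Sigma$,

$$\lim_{\Sigma\to0}\ \sup\frac{C}{C_{BS}}=\sqrt{\pi/e}=1.075\ldots\tag{29}$$

Any larger premium of $C_{Tail}$ over $C_{BS}$ in this regime must come from a difference in volatility.

The second inequality of Eq. (1) also needs qualifying. Replicating the payoff $e^{Z/2}$ with options [13] shows that, at equal $\Sigma_{1/2}$,

$$\int_0^\infty k^{-3/2}\left(C-C_{BS}\right)dk=0 .$$

Every non-Gaussian model is therefore cheaper than the GBM at some strikes and dearer at others.

For Lo's constraint, put $v=\ln(1+\operatorname{Var}e^Z)$ and take $p=-1$ in Eq. (27). For $k\le1$ and $v\le\frac14\ln2$, the exact ceiling is

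$$\sup C=S\max_{a\ge v}\ e^{-a}\left(e^{\sqrt{va}}-k\right).\tag{30}$$

At the money it behaves as $S\sqrt{v/2e}$ for small $v$, whereas Lo's bound is $\frac12S\sqrt{e^v-1}$. The largest relative excess over Black–Scholes falls from 25.3% to 7.5%.

Finally, heavy tails and colored noise can be treated together. Let the O-U velocity start at rest, have correlation time $\tau_0$, and be driven by Lévy noise with characteristics $(\sigma_0^2,\nu)$ per unit time. The return is infinitely divisible and, with $y_s=1-e^{-s/\tau_0}$,

$$\Sigma_{1/2}^2=\int_0^T\left[\sigma_0^2y_s^2+4\int\left(e^{y_sx/2}-1\right)^2\nu(dx)\right]ds .$$

This decreases as $\tau_0$ grows. Memory therefore lowers the ceiling (17), whatever the jump distribution.

## 6 Conclusions

We have found the highest call price compatible with a given volatility when the return is infinitely divisible. The first inequality of Eq. (1) is replaced by

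$$S>C_{\max}\ge C_{Tail},$$

where $C_{\max}$ is given by Eqs. (26)–(28) and cannot be lowered. It is produced by jumps of one size, and near the money it lies only slightly above the Black–Scholes price.

Some questions remain open. Equation (17) holds at every volatility, but we have proved it sharp only for $\Sigma_{1/2}\le0.487$. For $p\ne1/2$ we have determined the maximum on one side of the forward only. Stochastic volatility models whose returns are not infinitely divisible lie outside our analysis, as do American options.

## Appendix A: Derivation of Eq. (9)

Let $X$ be the maximizer, $\nu=\Gamma/b^2$ its Lévy measure on $b\neq0$, and $I$ its compact interval of medians. Define

$$h_c(b)=E|X-c+b|-E|X-c|-b^2/2 .$$

Perturb $\nu$ to $\nu+\epsilon(\eta_+-\eta_-)$. Here $\eta_+\ge0$ has finite support, and $\eta_-\ge0$ has a bounded density with respect to $\nu$. Both are carried by compact sets avoiding zero. Write $\eta=\eta_+-\eta_-$.

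Shifts do not affect $M$, so we omit the compensating drift. Then $E|X-c|-\frac12\operatorname{Var}X$ changes by $\epsilon\int h_c\,d\eta+O(\epsilon^2)$, uniformly in $c$. Maximality gives $\min_{c\in I}\int h_c\,d\eta\le0$.

For each $b$, the function $h_c(b)$ is convex in $c\in I$. For $b$ in the support of $\nu$ it is affine. The reason is that adding $b$ maps the support of $X$ into itself, and that support misses the interior of $I$. Thus $\int h_c\,d\eta$ is convex and continuous in $c$, and linear in $\eta$. By the minimax theorem [18], one $c\in I$ serves for all $\eta$. Hence $h_c\le0$ everywhere and $h_c=0$ $\nu$-almost everywhere.

Put $Y=X-c$. The convex function $b\mapsto E|Y+b|$ lies below the parabola $E|Y|+b^2/2$. It touches the parabola at $b=0$ and at $\nu$-almost every $b$. At each contact point it is differentiable, with derivative $b$.

Contact at zero gives $P(Y>0)=P(Y<0)=1/2$. For another contact point, let $F_b$ be the event that $Y$ and $Y+b$ have opposite signs. Equality of slopes and of values gives

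$$P(F_b)=|b|/2,\qquad E[Y+b\mid F_b]=b/2.\tag{A.1}$$

As $P(F_b)\le1/2$, we get $|b|\le1$. In particular $Y$ has all exponential moments.

Let $\psi(y)=g(y)\mathbf 1_{y>0}$, and let $X_\epsilon$ be the compensated sum of the jumps of size larger than $\epsilon$ in modulus. The Mecke formula [19] states that

$$E[X_\epsilon\psi(Y)]=\int_{|b|>\epsilon}\frac{E[\psi(Y+b)-\psi(Y)]}{b}\,\Gamma(db).$$

By Eq. (A.1) the integrand is bounded, so we may let $\epsilon\to0$. Integrating the Gaussian part by parts, we find that half the left-hand side of Eq. (9) equals

$$\int_{b\ne0}\frac{E[g(Y+b);F_b]}{|b|}\,\Gamma(db)+\Gamma(\{0\})\,D\,g(0).\tag{A.2}$$

Here $D$ is the density of $Y$ at zero, which exists if $\Gamma(\{0\})>0$.

For $g=1$, expression (A.2) must equal $E[X;Y>0]=M/2=w/2$. This forces $D=1/2$ whenever $\Gamma(\{0\})>0$. Jensen's inequality on $F_b$, with Eq. (A.1), now gives Eq. (9).

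## Appendix B: Derivation of Eq. (11)

Put $U=-Y-1/2$, $s=\lambda-\xi$ and $d_n=\int d^n\rho(db)$. Define

$$\mathcal Bg(U)=(U+s)g(U)-\lambda\int\frac{g(U)-g(U-b)}{b}\,\rho(db).$$

For a polynomial $g$ convex on $[-3/2,1/2]$, Eq. (10) applied to $-Y$ reads

$$\mu[\mathcal Bg(U);Y<0]\ge\lambda\int g(d/2-1)\,\rho(db).$$

The Mecke formula also gives $E\,\mathcal Bg(U)=0$.

Every polynomial $Q$ can be written uniquely as $Q=Q_0-\mathcal Bg$, with $Q_0=EQ(U)$. Define the linear functional

$$\mathcal LQ=Q_0-\lambda\int g(d/2-1)\,\rho(db).$$

Suppose $Q\ge0$ and $g$ is convex on the interval above. Since $Q_0\ge0$ and $\varepsilon<1$, we have $\mathcal LQ\ge\mu[Q(U);Y<0]\ge0$.

Taking $g=1,U,U^2,U^3$ gives the moments $m_n=\mathcal LU^n$:

$$m_1=\xi,\qquad m_2=\lambda\beta/2-s\xi,\qquad m_3=\lambda(2\xi+d_2/4)-sm_2,$$

$$m_4=\lambda\left[3m_2-3(1-\beta)\xi-\beta/2+d_2/4+d_3/8\right]-sm_3 .$$

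For $Q=(U-\xi)^2$ the function $g$ is affine, and $\mathcal LQ=\lambda(\beta/2-\xi)$. Hence $\xi\le1/2$ and $s>0$.

For $Q=U^2(U-1)^2$ we find $g=-U^3+(s+2)U^2+\text{affine terms}$, which is convex for $U\le1/2$. With $\Lambda=1+3\lambda+s(s+2)$, it follows that

$$\mathcal C(\xi)\equiv\Lambda m_2-\lambda\xi\left[2(s+2)+3(1-\beta)\right]-\frac{\lambda\beta}2+\frac\lambda8\left[d_3-2(s+1)d_2\right]\ge0.\tag{B.1}$$

Regard $\mathcal C$ as a function of $\xi\in[0,1/2]$ with $\rho$ fixed. Since $d_2\le2\beta$,

$$\mathcal C'\le(2\xi-\lambda)\Lambda+2(s+1)s\xi+2\lambda\xi-\lambda(3s+9/2)\le1.53+0.41+0.70-3.11<0.$$

It therefore suffices to show $\mathcal C(0.18\beta)\le0$.

At that point $2s>1\ge\beta$. Integrating $(2-d)(d-\beta/2)^2\ge0$ and using $d_2\ge\beta^2$ gives

$$d_3-2(s+1)d_2\le(\beta-2s)d_2-\tfrac32\beta^2-\tfrac14\beta^3\le\tfrac34\beta^3-\left(2s+\tfrac32\right)\beta^2 .$$

Substituting into Eq. (B.1) and rounding the coefficients upward,

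$$\mathcal C(0.18\beta)\le\beta\left(-0.295+0.195\beta+0.084\beta^2+0.002\beta^3\right)\le0 .$$

## Appendix C: Derivation of Eq. (13)

Write $x=e^{-\theta}$ and $z=(1-2\theta/3)^+$. Define

$$G_0=\frac{2^x-1}{x},\qquad G_1=0.9+0.1z^3,\qquad G=(1-\beta)G_0+\beta G_1,$$

and set $\tilde L=e^{-\theta/2}G$. Then $\tilde L(0)=1$, $\tilde L(\infty)=0$ and $G_0'=(1-\lambda x)G_0-\lambda$.

Convexity in $x$ gives $G_0\le0.7+0.3x$. This is below $0.9$ for $\theta\ge1/2$, and below $1-0.2\theta\le G_1$ for $\theta\le1/2$. Thus $0<G\le G_1\le1$.

Equation (13) is equivalent to

$$G'\ge\left[1+\xi-\lambda+\lambda\int\!\!\int_0^\theta e^{-y}e^{yd}\,dy\,\rho(db)\right]G-\lambda\int e^{\theta d/2}\rho(db).$$

Expand $e^{yd}$ and $e^{\theta d/2}$ to first order in $d$, with remainder $R(y)=e^y-1-y$. Using $\xi\le0.18\beta$, $G\le G_1$ and the equation for $G_0$, we see that two inequalities suffice:

$$\Delta(d)\equiv R(\theta d/2)-G_1(\theta)\int_0^\theta e^{-y}R(yd)\,dy\ge0\qquad(0\le d\le2),\tag{C.1}$$

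$$\mathcal D\equiv G_1'+\lambda(1+\theta/2)-\varrho\,G_1\ge0,\qquad\varrho=1.18+\lambda-\lambda(2+\theta)e^{-\theta}.\tag{C.2}$$

To prove Eq. (C.1), write

$$\Delta(d)=\sum_{n\ge2}\frac{(\theta d/2)^n}{n!}(1-G_1c_n),\qquad c_n=\int_0^\theta(2y/\theta)^ne^{-y}dy .$$

The sequence $c_n$ is convex, and $c_2\le2/e<1$ because $ye^{-y}\le1/e$. The coefficients therefore change sign at most once, from positive to negative. Dividing by the power of $d$ at which the change occurs gives a nonincreasing function, so it is enough to check $d=2$.

Since $G_1\le1$, we have $\Delta(2)\ge3-\theta-(3+2\theta)x$. This function starts at zero, rises and then falls. It equals $1-7e^{-2}>0$ at $\theta=2$, so it is nonnegative on $[0,2]$. For $\theta\ge2$ we have $G_1=0.9$, and

$$\Delta(2)=(0.1e^\theta-\theta)+2.6-0.9(3+2\theta)x\ge-1.31+2.6-0.9>0 .$$

To prove Eq. (C.2), note that $G_1'=-0.2z^2$ and $\varrho''=-\lambda\theta e^{-\theta}\le0$. For $\theta\le3/2$ we also have $\lambda(1+\theta/2)\ge1.2130-0.5199z$. We split the half-line into three ranges.

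For $0\le\theta\le1/2$, that is $2/3\le z\le1$, the tangent at $\theta=0$ gives $\varrho\le1.5266-1.0397z$. Hence

$$\mathcal D\ge-0.161+0.4158z-0.2z^2-0.1527z^3+0.1039z^4 .$$

This polynomial is concave on $[2/3,1]$ and exceeds $0.002$ at both ends.

For $1/2\le\theta\le3/2$, that is $0\le z\le2/3$, we have $\varrho''\le-0.21$. Taylor's formula at $\theta=1$ gives $\varrho\le1.337-0.607z-0.236z^2$. Hence

$$\mathcal D\ge0.0097+0.0264z+0.0124z^2-z^3(0.1337-0.0607z)\ge0.0097+0.0264z-0.05z^2>0 .$$

For $\theta\ge3/2$, the tangent at $\theta=1.6$ gives $\varrho\le0.7872+0.3639\,\theta$. Hence $\mathcal D\ge0.019\,\theta-0.0154>0$. This completes the derivation of Eq. (13).
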